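\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}

\title[Approximation by combs with thick teeth]{Approximation at places of bad reduction by combs with thick teeth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassett and Tschinkel on approximation in fibers with strongly rationally connected smooth locus. We attach nonreduced teeth to a section and move the resulting curve in an explicit linear system, chosen so that every nontrivial displacement solves the problem. Krull's height theorem shows that one such displacement exists. The method applies to algebraic spaces and in any characteristic.
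\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

Weak approximation asks whether local solutions of a system of equations, given at finitely many places, are close to one global solution. Over the function field of a curve this is an interpolation problem: a section of a fibration must be found whose Taylor expansions at finitely many points begin in a given way.

Throughout, $B$ is a smooth connected curve over an algebraically closed field $k$. We write $F$ for its function field, $\overline B$ for its smooth completion, and $S$ for the finite set $\overline B\setminus B$. Our aim is a simple proof of the following result.

\begin{theo}[Hassett--Tschinkel, \cite{HT08} Theorem 1]
\label{theo:main}
Assume that $k$ has characteristic zero. Let $\cX\ra B$ be a flat proper algebraic space whose generic fiber is a smooth rationally connected variety, and let $\cX^{\bullet}\subset\cX$ be an open subspace smooth over $B$. Suppose that
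\begin{enumerate}
\item $\cX^{\bullet}\ra B$ has a section;
\item in each closed fiber $\cX^{\bullet}_b$, every point is joined to the generic point by a rational curve $\bP^1\ra\cX^{\bullet}_b$.
\end{enumerate}
Then approximation away from $S$ holds for sections of $\cX^{\bullet}\ra B$: any jets in $\cX^{\bullet}$, at finitely many distinct points of $B$, are induced by a single section $B\ra\cX^{\bullet}$.
\end{theo}

We deduce this from Theorem~\ref{theo:general}, which holds in all characteristics and imposes conditions only on the fibers carrying the jets. The characteristic-free form of Theorem~\ref{theo:main}, \cite{HT08} Theorem 15, follows as well (Corollary~\ref{coro:SRC}).

For proper rationally connected fibrations, the existence of sections is due to Graber, Harris and Starr \cite{GHS}. In smooth fibers, points were interpolated in \cite{KMM} and jets in \cite{HT06}; see \cite{Ha} for a survey. Two algebraic approaches to Theorem~\ref{theo:main} precede ours.
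\begin{itemize}
\item The original proof encodes jets as points on iterated blow-ups. It first constructs very free curves with given jets in the fibers. It then runs the induction of \cite{HT06} on the order of the jets, using combs with reducible teeth and computing their normal bundles.
\item Roth and Starr \cite{RS} allow nonreduced teeth, and prove a local-global principle for deforming such curves. They use an algebraic stack of pseudo-ideal sheaves and attach many auxiliary very free teeth. Combined with a local construction of Hassett (\cite{RS} Proposition 1.9), this gives Theorem~\ref{theo:general} for the smooth locus of a projective fibration (\cite{RS} Corollary 1.10).
\end{itemize}
The second is the closest to our argument. The idea of linking the section to the jet by a thickened very free curve comes from there.

Both proofs add teeth until the obstructions to deformation vanish. We leave the obstructions in place. Given a section $s$, choose a rational function $u$ on $B$ whose polar divisor $E$ carries the jets, and consider the graphs in $B\times\bP^1$ of the functions
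$$
a_1u+a_2u^2+\cdots+a_mu^m,\qquad a\in\bA^m.
$$
As $a$ tends to $0$, the general graph degenerates to a comb with handle $B\times\{0\}$ and teeth $mE\times\bP^1$. We map the handle by $s$, and map the teeth so that their tips give the jets. The obstructions to deforming this map, with the tips fixed, form a space of dimension at most $h^1(B,s^*\cT)$, where $\cT$ is the relative tangent bundle. Once $m$ exceeds this number, the map deforms to \emph{some} $a\neq0$. It does not matter which one, because every nonconstant polynomial in $u$ has polar divisor at least $E$.

Counting parameters against obstructions is Mori's method \cite{Mo}. Koll\'ar, Miyaoka and Mori applied it to combs with an arbitrary handle (\cite{KMM}, \cite{Ko} II.7.9), where it smooths some of the teeth without specifying which. Our contribution is the linear system above, for which this lack of control is harmless. No auxiliary teeth, free sections, blow-ups of jets, or general position arguments are needed, and all orders of the jets are treated at once. The one substantial result we quote is the representability of the functor of morphisms.

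Several recent preprints go beyond Theorem~\ref{theo:main}. Du, Guo and Xie \cite{DGX} prove approximation for smooth projective families over $\mathbb C$ by solving a nonlinear $\bar\partial$-equation. Wu \cite{Wu} extends their method to real curves and arbitrary bad fibers, and reports a preprint of Liu on the complex case. An algebraic proof of weak approximation at all places has been announced by Starr and Tian (\cite{CT} Remark 2.3), and the authors of \cite{VF} describe their own methods as related to it. We have not been able to compare our argument with these last two works. None of these results is used here.

\section{Models and jets}
\label{sect:models}

The characteristic of $k$ is arbitrary unless we say otherwise.

\begin{defi}
A \emph{smooth family} over $B$ is an algebraic space $\cY$, smooth, separated and of finite type over $B$, whose generic fiber is a scheme. Its relative tangent bundle is denoted by $\cT$. A \emph{jet along} an effective divisor $E\subset B$ is a $B$-morphism $j:E\ra\cY$.
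\end{defi}

The space $\cX^{\bullet}$ of Theorem~\ref{theo:main} is a smooth family. A collection of $N$-jets at points $b_1,\ldots,b_r$ is a jet along $(N+1)\sum b_i$. By smoothness, a jet along $E$ extends to a jet along any positive multiple of $E$.

The following elementary case of N\'eron's smoothening reduces us to a projective base.

\begin{lemm}
\label{lemm:extend}
A smooth family $\cY\ra B$ with a section $s$ is the restriction of a smooth family over $\overline B$ to which $s$ extends.
\end{lemm}

\begin{proof}
It suffices to add one point $b\in S$ to $B$. Let $t\in F$ be a uniformizer at $b$. The $F$-point $s$ of the smooth scheme $\cY_F$ has an open neighborhood
$$
U=\Spec F[x_1,\ldots,x_n]/(q_1,\ldots,q_c),
$$
where $s$ is the origin and $q_l=x_l+(\text{terms of degree}\ge2)$. Rescaling the coordinates replaces $q_l(x)$ by $t^{-e}q_l(t^ex)$. For large $e$, the coefficients of $q_l$ are then regular at $b$, and $q_l\equiv x_l \pmod t$. These equations define an affine scheme $\cU$ over a neighborhood $B_1$ of $b$ in $B\cup\{b\}$. It contains the zero section and is smooth along $\cU_b$ by the Jacobian criterion.

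After shrinking $B_1$, the inclusion $U\subset\cY_F$ spreads out to an open immersion $\iota:\cU\setminus\cU_b\ra\cY$ taking the zero section to $s$. Glue $\cU$ to $\cY$ along $\iota$. The result is separated, since the graph of $\iota$ is closed in $\cU\times_{\overline B}\cY=(\cU\setminus\cU_b)\times_B\cY$.
\end{proof}

\section{Obstructions and deformations}
\label{sect:def}

Fix a smooth family $\cY\ra B$. This section contains standard deformation theory (cf.\ \cite{Mo} and \cite{Ko} II.1.7), proved in the form we need. Subscripts denote base change.

\begin{lemm}
\label{lemm:lift}
Let $A$ be an Artin local $k$-algebra with residue field $k$, and $J\subset A$ an ideal annihilated by the maximal ideal, $J\neq A$. Let $Z$ be a flat projective $A$-scheme with a $k$-morphism to $B$, let $P\subset Z$ be an $A$-flat closed subscheme, and let $\cI$ be the ideal of $P_k$ in $Z_k$. Suppose that $B$-morphisms $p:P\ra\cY$ and $g:Z_{A/J}\ra\cY$ agree on $P_{A/J}$, and that
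$$
h^1(Z_k,g_k^*\cT\otimes\cI)\le h.
$$
Then there are $\phi_1,\ldots,\phi_h\in J$ such that $g$ extends over $A/(\phi_1,\ldots,\phi_h)$ to a $B$-morphism agreeing with $p$.
\end{lemm}

\begin{proof}
By smoothness, $g$ extends to a $B$-morphism on each affine open $U\subset Z$. By flatness, the extensions form a torsor under $H^0(U_k,g_k^*\cT)\otimes_kJ$, and the analogous statement holds on $P\cap U$. Sections of $g_k^*\cT$ on $P_k\cap U_k$ lift to $U_k$, so we may choose the extension to agree with $p$.

Do this on a finite affine cover. The differences on the overlaps form a \v Cech cocycle, whose class can be written
$$
\sum_{l=1}^h\xi_l\otimes\phi_l\ \in\ H^1(Z_k,g_k^*\cT\otimes\cI)\otimes_kJ.
$$
Modulo $\phi_1,\ldots,\phi_h$ the cocycle is a coboundary, so the local extensions can be corrected and glued.
\end{proof}

We use the following theorem of Grothendieck and Artin (\cite{Ar} Section 6; see also \cite{Ol} Theorem 1.1). Let $Z\ra V$ be a flat projective morphism of schemes of finite type over $k$, and let $Y$ be a separated algebraic space of finite type over $k$. Then the functor $V'\mapsto\Mor_k(Z\times_VV',Y)$ on $V$-schemes is an algebraic space $\Mor_V(Z,Y)$, locally of finite type over $V$.

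\begin{prop}
\label{prop:move}
Let $\cC\ra\bA^m$ be flat and projective, with a morphism $\cC\ra B$. Let $P\subset\cC$ be a closed subscheme flat over $\bA^m$, and $\cI$ the ideal of $P_0$ in $\cC_0$. Suppose that $B$-morphisms $p:P\ra\cY$ and $g_0:\cC_0\ra\cY$ agree on $P_0$, and that
$$
h^1(\cC_0,g_0^*\cT\otimes\cI)<m.
$$
Then for some nonzero $a\in\bA^m(k)$ there is a $B$-morphism $g_a:\cC_a\ra\cY$ agreeing with $p$ on $P_a$.
\end{prop}

\begin{proof}
Let $(R,\mfm)$ be the local ring of $\bA^m$ at $0$. Call an $\mfm$-primary ideal $I$ \emph{good} if $g_0$ extends to a $B$-morphism $\cC_{R/I}\ra\cY$ agreeing with $p$. The ideal $\mfm$ is good. If $I$ is good, then $\dim_kI/\mfm I\ge m$ by Nakayama's lemma and Krull's height theorem. So Lemma~\ref{lemm:lift}, with $A=R/\mfm I$, $J=I/\mfm I$ and $h=m-1$, gives a good ideal strictly contained in $I$. Hence good ideals have unbounded colength.

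The $B$-morphisms from fibers of $\cC$ to $\cY$ that agree with $p$ are parametrized by an algebraic space $M$, locally of finite type over $\bA^m$. Indeed, $M$ is the preimage of a section under
$$
\Mor_{\bA^m}(\cC,\cY)\ra\Mor_{\bA^m}(\cC,B)\times_{\bA^m}\Mor_{\bA^m}(P,\cY).
$$
Let $\Spec Q\ra M$ be an affine \'etale neighborhood of $[g_0]$. If all $k$-points of $M$ lie over $0$, then the coordinates of $\bA^m$ are nilpotent in $Q$, by the Nullstellensatz. For each good $I$, the morphism $\Spec R/I\ra M$ lifts to $\Spec Q$. Thus all good ideals contain one fixed power of $\mfm$, a contradiction.
\end{proof}

\section{Very free curves and approximation}
\label{sect:approx}

\begin{defi}
Let $W$ be a smooth algebraic space over $k$. A morphism $f:\bP^1\ra W$ is \emph{very free} if every line bundle summand of $f^*\cT_W$ has positive degree, or equivalently if $H^1(\bP^1,f^*\cT_W(-2))=0$. It \emph{joins $x$ to $y$} if $f(0)=x$ and $f(\infty)=y$.
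\end{defi}

When $W$ is a point, the constant map counts as very free.

\begin{theo}
\label{theo:general}
Let $\cY\ra B$ be a smooth family with a section $s$, and let $j$ be a jet along a divisor $E$ with support $\{b_1,\ldots,b_r\}$. Suppose that for each $i$ a very free curve $f_i:\bP^1\ra\cY_{b_i}$ joins $s(b_i)$ to $j(b_i)$. Then $j$ is the restriction of a section $B\ra\cY$.
\end{theo}

\begin{proof}
We may assume that $E\neq0$ and, by Lemma~\ref{lemm:extend}, that $B$ is projective. Replacing $E$ by a multiple and extending $j$, we may also assume that $|E|$ has no base points. Choose sections $u_0,u_1$ of $\cO_B(E)$ without common zeros, with $u_0$ defining $E$. Then $u=u_1/u_0$ has polar divisor $E$. Put
$$
m=h^1(B,s^*\cT)+1,\qquad D=mE,
$$
and extend $j$ to a jet along $D$.

\smallskip
\emph{The linear system.}
Let $z=z_1/z_0$ be the coordinate on $\bP^1$. Define $\cC\subset B\times\bP^1\times\bA^m$ by
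\begin{equation}
\label{eq:family}
u_0^m\,z_1=z_0\sum_{l=1}^ma_l\,u_0^{m-l}u_1^l.
\end{equation}
For every $a$ this equation is nonzero on the integral surface $B\times\bP^1$, so $\cC$ is flat and projective over $\bA^m$. It contains $P=D\times\{\infty\}\times\bA^m$, and $j$ defines a $B$-morphism $p:P\ra\cY$. The fiber $\cC_0=\{u_0^mz_1=0\}$ is the union of the handle $B\times\{0\}$ and the teeth $D\times\bP^1$, which intersect in the scheme $D\times\{0\}$.

\smallskip
\emph{The map on the comb.}
Apply Lemma~\ref{lemm:lift} repeatedly to $\bP^1$ over the rings $\cO_{B,b_i}/\mfm_{b_i}^n$, prescribing $s$ along $0$ and $j$ along $\infty$. Since $f_i$ is very free, we may take $h=0$. Hence the $f_i$ extend to a $B$-morphism
$$
f:D\times\bP^1\ra\cY,\qquad f|_{D\times\{0\}}=s|_D,\quad f|_{D\times\{\infty\}}=j.
$$
The maps $s$ and $f$ glue to a $B$-morphism $g_0:\cC_0\ra\cY$. (This is valid for algebraic spaces. The union of the two graphs is finite over $\cC_0$, and projects isomorphically because both structure sheaves are the kernel of $\cO_B\oplus\cO_{D\times\bP^1}\ra\cO_D$.)

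\smallskip
\emph{The obstructions.}
Let $\cI$ be the ideal of $D\times\{\infty\}$ in $\cC_0$. Restriction to the handle maps $\cI$ onto $\cO_B$, and the kernel is the ideal of $D\times\{0,\infty\}$ in $D\times\bP^1$. This gives an exact sequence
$$
0\ra f^*\cT\otimes\cO_{\bP^1}(-2)\ra g_0^*\cT\otimes\cI\ra s^*\cT\ra0.
$$
The first sheaf is a successive extension of sheaves $f_i^*\cT(-2)$, so its $H^1$ vanishes. Therefore
$$
h^1(\cC_0,g_0^*\cT\otimes\cI)\le h^1(B,s^*\cT)<m.
$$
Proposition~\ref{prop:move} gives $a\neq0$ and a $B$-morphism $g_a:\cC_a\ra\cY$ equal to $j$ on $D\times\{\infty\}$.

\smallskip
\emph{The section.}
Let $\gamma:B\ra B\times\bP^1$ be the graph of $v=\sum a_lu^l$. By \eqref{eq:family}, $\gamma$ factors through $\cC_a$ away from $E$, hence everywhere. The polar divisor of $v$ is $dE$, where $d\ge1$ is the largest index with $a_d\neq0$. So $\gamma|_E$ is the inclusion of $E\times\{\infty\}$ in $D\times\{\infty\}$. Thus $g_a\circ\gamma$ is a section of $\cY\ra B$ that equals $j$ on $E$.
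\end{proof}

It remains to pass from hypothesis (2) of Theorem~\ref{theo:main} to very free curves, by the usual generic smoothness argument (cf.\ \cite{Ko} II.3.10). The hypothesis says that $W=\cX^{\bullet}_b$ is irreducible and that each $x\in W(k)$ satisfies the assumption of the next lemma.

\begin{lemm}
\label{lemm:free}
Assume that $k$ has characteristic zero. Let $W$ be a smooth irreducible separated algebraic space of finite type over $k$, and $x\in W(k)$. Suppose that for some field $K\supset k$, the image of a $k$-morphism $\bP^1_K\ra W$ contains $x$ and the generic point. Then there is a dense open $U_x\subset W$ such that $x$ is joined to each $k$-point of $U_x$ by a very free curve.
\end{lemm}

\begin{proof}
Enlarging $K$ and changing the coordinate, we may assume that $0$ maps to $x$ and $\infty$ to the generic point. Spreading out gives a variety $V$ and a morphism $\Phi:V\times\bP^1\ra W$ such that $\Phi(\cdot,0)=x$ and $e=\Phi(\cdot,\infty)$ is dominant. By generic smoothness, we may shrink $V$ so that $e$ is smooth. Put $U_x=e(V)$.

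For $w\in V(k)$ and $f=\Phi(w,\cdot)$, the surjection $de_w$ factors as
$$
T_wV\ra H^0\bigl(\bP^1,f^*\cT_W(-[0])\bigr)\ra T_{f(\infty)}W,
$$
where the second map is evaluation at $\infty$. So every line bundle summand of $f^*\cT_W(-1)$ has a nonzero section, and $f$ is very free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $s$ be a section of $\cX^{\bullet}\ra B$, and $j$ a jet supported at $b_1,\ldots,b_r$. With the notation of Lemma~\ref{lemm:free}, choose $k$-points
$$
y_i\in U_{s(b_i)}\cap U_{j(b_i)}\subset\cX^{\bullet}_{b_i}.
$$
Very free curves join $s(b_i)$ to $y_i$ and, after exchanging $0$ and $\infty$, join $y_i$ to $j(b_i)$. The $y_i$ form a jet along $\sum b_i$, so Theorem~\ref{theo:general} gives a section $s':B\ra\cX^{\bullet}$ through them. A second application, to $s'$ and $j$, gives the required section.
\end{proof}

In any characteristic, a smooth variety is \emph{strongly rationally connected} if each finite set of its points lies on a very free curve, as smooth points. This is condition (3) of \cite{HT08} Definition 14. We need it only for sets of at most two points.

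\begin{coro}[\cite{HT08} Theorem 15]
\label{coro:SRC}
Suppose that a smooth family $\cY\ra B$ has a section and strongly rationally connected closed fibers. Then every jet in $\cY$ is the restriction of a section.
\end{coro}

\begin{proof}
Let $s$ be a section and $j$ a jet supported at $b_1,\ldots,b_r$. Some very free curve in $\cY_{b_i}$ contains $s(b_i)$ and $j(b_i)$. Precompose it with a nonconstant map $\bP^1\ra\bP^1$ sending $0$ and $\infty$ to preimages of these two points, which may coincide. The composite is still very free, so Theorem~\ref{theo:general} applies.
\end{proof}

\end{document}
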